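\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbf H}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\conv}{conv}

\title{Finiteness of uniform honeycombs in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Uniform honeycombs are the higher-dimensional counterparts of the Archimedean tilings. There are infinitely many in the hyperbolic plane and in hyperbolic $3$-space. We prove that there are only finitely many in $\Hy^d$ for each $d \geq 4$. More generally, with no symmetry assumed, the honeycombs of $\Hy^d$ with equal edges and inscribed cells have only finitely many edge lengths and vertex stars. We also prove that convex polytopes with regular $2$-faces can surround a vertex in $\R^d$ in only finitely many ways.
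\end{abstract}


\section{Introduction}\label{intro}

In his 1954 address, Coxeter listed the regular honeycombs of hyperbolic space whose cells and vertex figures are spherical or Euclidean \cite{Coxeter}. There are infinitely many in the plane, finitely many in dimensions $3$, $4$ and $5$, and none after that. The next class to consider is that of \emph{uniform} honeycombs. These have a symmetry group that is transitive on vertices, and each cell is either a compact uniform polytope or the convex hull of a uniform tiling of a horosphere. Throughout this paper cells are convex and meet face to face, and no vertex is ideal. See $\S$\ref{honeycombs} for details.

Wythoff's construction produces many uniform honeycombs from Coxeter groups; see \cite{Martelli} for a recent account. However, the Coxeter polytope need not be a simplex, and a uniform honeycomb need not come from this construction at all. The classification is an open problem in every dimension $d \geq 3$. In $\Hy^3$, Wendy Krieger found an infinite family made of cubes and prisms, which we recall in $\S$\ref{finiteness}. To our knowledge, it was not known for any $d \geq 4$ whether the list is finite. We settle this in $\S$\ref{finiteness}.

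\begin{thm}\label{intro uniform}
For each $d \geq 4$, there are finitely many uniform honeycombs in $\Hy^d$ up to isometry.
\end{thm}

The range $d \geq 4$ recalls Wang's theorem on lattices of bounded covolume \cite{Wang}. The difficulty here is that there is no evident bound on covolume. The cells can be chosen from infinitely many uniform polytopes, the edge length is a free parameter, and the number of cells at a vertex grows with the edge length.

In fact symmetry plays almost no role. Call a honeycomb \emph{equilateral} if all its edges have the same length, and \emph{inscribed} if the vertices of each cell lie on a sphere or horosphere. Uniform honeycombs have both properties. The \emph{star} of a vertex is the decomposition of its tangent space into the tangent cones of the cells.

\begin{thm}\label{intro stars}
Fix $d \geq 4$. Among all equilateral inscribed honeycombs of $\Hy^d$, there occur only finitely many edge lengths, and only finitely many compact cells and vertex stars up to isometry.
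\end{thm}

This fails if the cells are only assumed to have regular $2$-faces; see $\S$\ref{finiteness}. Theorem \ref{intro uniform} is contained in the case $k = 1$ of the following.

\begin{cor}\label{intro orbits}
For $d \geq 4$ and $k \geq 1$, there are finitely many equilateral inscribed honeycombs of $\Hy^d$, up to isometry, whose symmetry group has at most $k$ orbits on vertices.
\end{cor}

There are infinitely many compact Coxeter polytopes in $\Hy^d$ for $d \leq 6$ \cite{Allcock}. By contrast, we obtain the following.

\begin{cor}\label{intro coxeter}
For each $d \geq 4$, only finitely many compact Coxeter polytopes in $\Hy^d$ contain a ball tangent to every facet.
\end{cor}

To control the horospherical cells we need a Euclidean result, and there the cells need not be inscribed. A convex Euclidean polytope is \emph{regular-faced} if its edges have length $1$ and its $2$-faces are regular polygons. A \emph{Euclidean star} is a finite collection of regular-faced $d$-polytopes in $\R^d$ that share a vertex, meet face to face, and cover a neighborhood of that vertex. It is classical that there are $21$ of these in the plane \cite[$\S$2.1]{Grunbaum--Shephard}. We prove the following in $\S$\ref{euclidean}.

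\begin{thm}\label{intro euclidean}
For each $d \geq 2$, there are finitely many Euclidean stars in $\R^d$ up to isometry. In particular, only finitely many polytopes occur in face-to-face tilings of $\R^d$ by regular-faced polytopes.
\end{thm}

The closest earlier work concerns a single cell. Gr\"unbaum and Johnson showed that a regular-faced polyhedron with a large face is a prism or an antiprism \cite{Grunbaum--Johnson}, and Zalgaller completed the classification in dimension three \cite{Zalgaller}. Self recently extended the Gr\"unbaum--Johnson theorem to all dimensions: a sufficiently large polygonal face forces a regular-faced polytope to be a Cartesian or twisted product with that polygon \cite{Self}. See \cite{Polygonal} for the case of uniform polytopes. We use Self's theorem throughout. It leaves infinite families of possible cells in every dimension, and our task is to show that almost none of their members can occur in a honeycomb.

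This is done in $\S$\ref{large}. A large polygon in a honeycomb has an axis, which is a totally geodesic copy of $\Hy^{d-2}$, and the honeycomb cuts the axis into very small pieces. If these pieces have bounded complexity, we can perturb them so that they fit together into a flat metric. This is impossible once $d - 2 \geq 2$. Otherwise the axis contains another large polygon, and we repeat the construction. When there are no dimensions left, an estimate for solid angles finishes the proof.


\section{Regular-faced polytopes}\label{polytopes}

For $n \geq 5$, let $N_n^0 \subset \R^2$ be a regular $n$-gon with unit sides centered at the origin, and let $N_n^1$ be its image under rotation by $\pi / n$. Their circumradius and inradius are
\[
R_n = \frac{1}{2 \sin(\pi / n)}, \qquad I_n = R_n \cos(\pi / n),
\]
and we write $\Delta_n$ for their common inscribed disk. The convex hull of $N_n^0 \cup N_n^1$ is a regular $2n$-gon with side
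\[
a_n = \frac{1}{2 \cos(\pi / 2n)}.
\]
The numbers $a_n^2$ decrease strictly to $1/4$, and $a_n^2 = 1/4 + O(n^{-2})$.

Let $S$ be a Euclidean polytope, possibly a point, with affine hull $E$. A \emph{layering} of $S$ is an affine function $c$ on $E$, possibly constant, with values in $\{0, 1\}$ at the vertices of $S$. Given layerings $c_1, \dots, c_r$ and integers $n_1, \dots, n_r \geq 5$, suppose that the quadratic form
\begin{equation}\label{form}
q = |dz|^2 - \sum_{j = 1}^r a_{n_j}^2 \, dc_j^2
\end{equation}
on $E$ is positive definite. In the orthogonal product $(\R^2)^r \times (E, q)$, define
\[
T(S; c_1, \dots, c_r; n_1, \dots, n_r) = \conv \bigcup_z N_{n_1}^{c_1(z)} \times \cdots \times N_{n_r}^{c_r(z)} \times \{z\},
\]
where $z$ runs over the vertices of $S$. We call the sets in this union the \emph{fibers}, and write $(S, q)$ for $S$ with the metric $q$. When $S$ is a unit segment and $r = 1$, we obtain a prism if $c_1$ is constant and an antiprism otherwise.

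\begin{lem}\label{faces}
Let $P = T(S; c_1, \dots, c_r; n_1, \dots, n_r)$.
\begin{enumerate}
\item $P$ contains $\Delta_{n_1} \times \cdots \times \Delta_{n_r} \times S$.
\item The faces of $P$ that meet $\{0\} \times S$ are exactly the preimages of the faces of $S$.
\item Every layering of $P$ is pulled back from a layering of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Each fiber contains the product of the disks, which gives (1). Hence a linear function that attains its maximum over $P$ on $\{0\} \times S$ does not depend on the coordinates in $(\R^2)^r$, which gives (2). A nonconstant affine function on a polygon takes each value on at most two vertices. Thus a layering is constant on every $2$-face with at least five sides, and (3) follows.
\end{proof}

The next theorem is due to Self \cite{Self}, and we claim no novelty for it. Since we depend on the particular parametrization above, Appendix \ref{appendix} contains a proof in this form.

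\begin{thm}[Self]\label{structure}
Let $d \geq 2$.
\begin{enumerate}
\item For each $m$, there are finitely many regular-faced $d$-polytopes, up to isometry, whose $2$-faces have at most $m$ sides.
\item There is an integer $n(d)$ with the following property. If a regular-faced $d$-polytope $P$ has a $2$-face $N$ with $n \geq n(d)$ sides, then there is an isometry from $P$ to some $T(S; c; n)$, with $S$ regular-faced, that takes $N$ to a fiber.
\end{enumerate}
\end{thm}

We take $n(d)$ to be nondecreasing and at least $11$. An \emph{$r$-block} is an orthogonal product of $r$ regular polygons with unit sides, and its \emph{orders} are their numbers of sides. A sequence of polytopes is \emph{standard} if its terms have the form $T(S; c_1, \dots, c_r; n_1, \dots, n_r)$, where $r \geq 0$, the regular-faced polytope $S$ and the $c_j$ are fixed, and each $n_j$ increases to infinity. Here and below we suppress the index of a sequence from the notation.

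\begin{cor}\label{standard}
\begin{enumerate}
\item Suppose that a face of a regular-faced $d$-polytope $P$ is an $r$-block with orders $n_j \geq n(d)$. Then $P = T(S; c_1, \dots, c_r; n_1, \dots, n_r)$, with $S$ regular-faced and the given block as a fiber.
\item Every sequence of regular-faced $d$-polytopes has a standard subsequence.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use the first factor of the block to write $P = T(S_1; c_1; n_1)$. By Lemma \ref{faces}(2), the block is the preimage of a face $S'$ of $S_1$. The fibers over the vertices of $S'$ are translates of one another, so $c_1$ is constant on $S'$, and $S'$ is an $(r-1)$-block. Now apply induction to $S_1$, and use Lemma \ref{faces}(3) to regard $c_1$ as a layering of the resulting polytope $S$.

For (2), if the numbers of sides of the $2$-faces are bounded, then there is a constant subsequence. Otherwise a subsequence has the form $T(S_1; c_1; n_1)$ with $n_1$ increasing to infinity. By induction on $d$ we can assume that the polytopes $S_1$ form a standard sequence. Lemma \ref{faces}(3) leaves finitely many choices for $c_1$.
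\end{proof}

Whenever \eqref{form} is positive definite, so is the larger form
\begin{equation}\label{limit form}
q_\infty = |dz|^2 - \frac14 \sum_{j = 1}^r dc_j^2.
\end{equation}
For fixed $S$ and $c_j$ we have $q = q_\infty + O(m^{-2})$, where $m = \min n_j$.


\section{Proof of Theorem \ref{intro euclidean}}\label{euclidean}

We normalize the solid angle of a cone so that the whole space has angle $1$. The solid angle is then the Gaussian measure of the cone. It is multiplicative under orthogonal products, and for a fixed cone it depends smoothly on the Euclidean metric.

\begin{lem}\label{solid angles}
Consider a standard sequence of polytopes $P$, and let $\omega$ be the solid angle of $P$ at a vertex $p$ lying over a fixed vertex $z$ of $S$. Then $\omega$ converges to a limit $\omega_\infty > 0$. If $r \geq 1$, then $\omega < \omega_\infty$ for all but finitely many terms.
\end{lem}

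\begin{proof}
We can assume $r \geq 1$. Let $\omega(q)$ be the solid angle of $(S, q)$ at $z$, and set $\omega_\infty = 2^{-r} \omega(q_\infty)$. The projection of $P$ to the $j^{th}$ plane lies in a regular $2 n_j$-gon, and $p$ maps to one of its vertices. With $m = \min n_j$, it follows that
\[
\omega \leq \omega(q) \prod_{j = 1}^r \Big( \frac12 - \frac{1}{2 n_j} \Big) \leq \omega_\infty \Big( 1 - \frac1m \Big) + O(m^{-2}).
\]
For the lower bound, translate $p$ to the origin and rotate each plane so that the center of its polygon lies in a fixed direction. Since $I_n \to \infty$ and $R_n - I_n \to 0$, the disks $\Delta_{n_j}$ converge to half-planes $H_j$ whose boundaries contain the origin. By Lemma \ref{faces}(1), each interior point of $H_1 \times \cdots \times H_r \times (S - z)$ eventually lies in $P$. Therefore $\liminf \omega \geq \omega_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro euclidean}]
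By Corollary \ref{standard}(2) and Lemma \ref{solid angles}, the solid angles of regular-faced $d$-polytopes at their vertices have a positive lower bound. The number of polytopes in a Euclidean star is therefore bounded.

Suppose that infinitely many polytopes occur in stars. We can then find a sequence of stars, each consisting of $k$ polytopes, such that the polytopes in each of the $k$ positions form a standard sequence and one of these sequences has $r \geq 1$. We can also assume that in each position the common vertex lies over a fixed vertex of $S$. The solid angles at the common vertex sum to $1$, hence so do their limits. By Lemma \ref{solid angles} the first sum is eventually smaller than the second, which is a contradiction.

Thus a star is assembled from a bounded number of polytopes taken from a finite list. They can be attached along facets in only finitely many ways.
\end{proof}


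\section{Honeycombs in the hyperboloid model}\label{honeycombs}

Let $d \geq 3$. A \emph{honeycomb} is a locally finite face-to-face tiling of $\Hy^d$ by convex polyhedra, called cells, each of which is the closed convex hull of its vertices and has compact proper faces. It is \emph{inscribed} if the vertices of each compact cell lie on a sphere and the vertices of each noncompact cell lie on a horosphere. Unless we say otherwise, all honeycombs from now on are equilateral and inscribed.

We regard $\Hy^d$ as the space of future timelike rays in $\R^{d, 1}$. For $K > 0$ these rays are parametrized by the hyperboloid $\ip{v}{v} = -K^2$, which has curvature $-K^{-2}$. Given a honeycomb with edge length $\ell$, we place its vertices on the hyperboloid of radius
\[
K_0 = \frac{1}{2 \sinh(\ell / 2)}.
\]
Then the difference of two adjacent vertices is a spacelike unit vector.

The vertices of a cell $C$ lie in an affine hyperplane $\Pi$ that misses the origin. It is spacelike if $C$ is compact and null otherwise. We call the intersection $\widehat C$ of $\Pi$ with the cone over $C$ the \emph{chordal model} of $C$, and use the same language for faces. An equilateral convex polygon inscribed in a circle is regular, so the chordal model of a compact cell is a regular-faced polytope.

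If $C$ is noncompact, then the null direction $\xi$ of $\Pi$ is a recession direction of $\widehat C$. Since the facets are compact, $\xi$ is interior to the tangent cone of $\widehat C$ at each vertex $v$. The facets through $v$ are therefore spacelike and inscribed, and they project isometrically to a Euclidean star in $\Pi / \R \xi \cong \R^{d - 1}$. Theorem \ref{intro euclidean} now gives the following.

\begin{lem}\label{noncompact}
For fixed $d$, the $2$-faces of noncompact cells have a bounded number of sides, and there are finitely many possibilities for the Gram matrix of the edge vectors at a vertex of a noncompact cell.
\end{lem}

We will need to compare a chordal model with its image in the hyperboloid.

\begin{lem}\label{projection}
Let $Q$ be a polytope that spans a spacelike affine hyperplane and has its vertices on the hyperboloid of radius $K$. Let $o$ and $R$ be its circumcenter and circumradius, and set $\lambda = (1 + R^2 / K^2)^{1/2}$.
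\begin{enumerate}
\item Radial projection from $Q$ to the hyperboloid changes lengths of tangent vectors by a factor between $\lambda^{-1}$ and $\lambda$.
\item At a vertex $z$, the tangent cone of the image is obtained from that of $Q$ by stretching by the factor $\lambda$ in the direction $\nu = (o - z) / R$.
\item If $o \in Q$, then projection does not increase the solid angle at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y \in Q$ set $L^2 = -\ip{y}{y}$, so that $K^2 \leq L^2 \leq K^2 + R^2$. The image of a tangent vector $f$ at $y$ has squared length
\[
\frac{K^2}{L^2} \Big( \ip{f}{f} + \frac{\ip{f}{y}^2}{L^2} \Big).
\]
Since $\ip{f}{y} = \ip{f}{y - o}$, this gives (1) and (2). The stretch is the map $f \mapsto f + (\lambda - 1) \ip{f}{\nu} \nu$, and $\ip{f}{\nu} \geq 0$ on the tangent cone of $Q$. If $o \in Q$, then $\nu$ lies in this cone, so the stretch maps the cone into itself.
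\end{proof}

We also use the following standard fact. Start with a face-to-face tiling of a sphere or hyperbolic space by compact convex polytopes. Replace the tiles by combinatorially equivalent ones, all Euclidean or all spherical, glued by isometries in the same pattern. If the dihedral angles around each face of codimension two sum to $2\pi$, then the result is a Euclidean or spherical manifold, respectively. Indeed, by induction on codimension, the link of each face of codimension at least three is a closed simply connected spherical manifold, hence a round sphere.


\section{Large polygons in hyperbolic honeycombs}\label{large}

The goal of this section is the following bound, which is the main step in the paper.

\begin{thm}\label{bounded polygons}
For each $d \geq 4$, there is a bound on the number of sides of a $2$-face of an equilateral inscribed honeycomb in $\Hy^d$.
\end{thm}

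Fix an integer $m_0 \geq n(d)$ exceeding the bound in Lemma \ref{noncompact}. Suppose that the chordal model $B$ of some face of a honeycomb is an $s$-block with orders $n_j \geq m_0$, and that $d' = d - 2s \geq 2$. Let $U \cong (\R^2)^s$ be the linear subspace parallel to $B$, and let $W = U^\perp$. The vertices of $B$ all have the same norm, so its center lies in $W$. We call the copy of $\Hy^{d'}$ determined by $W$ the \emph{axis} of $B$.

Choose coordinates on $U$ so that $B$ is a translate of $N_{n_1}^0 \times \cdots \times N_{n_s}^0$. A face is \emph{coaxial} with $B$ if its chordal model is $N_{n_1}^{\epsilon_1} \times \cdots \times N_{n_s}^{\epsilon_s} \times \{z\}$ for some $\epsilon_j \in \{0, 1\}$ and $z \in W$. In that case $\ip{z}{z} = -K^2$, where
\begin{equation}\label{radius}
K^2 = K_0^2 + R_{n_1}^2 + \cdots + R_{n_s}^2.
\end{equation}
The point of \eqref{radius} is that $K$ is large whenever the orders are, regardless of the edge length.

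\begin{lem}\label{axis}
Every cell $C$ that meets the axis is compact, and its chordal model has the form $T(S; c_1, \dots, c_s; n_1, \dots, n_s)$, where $S$ is regular-faced and the fibers are coaxial with $B$. The polytopes $\widehat C \cap W \cong (S, q)$ have their vertices on the hyperboloid of radius $K$, and they project radially to a face-to-face tiling of the axis.
\end{lem}

\begin{proof}
First suppose that $C$ has a face coaxial with $B$. Then $C$ is compact by the choice of $m_0$. Corollary \ref{standard}(1) shows that $\widehat C$ has the stated form, with $\widehat C \cap W = \{0\} \times S$. By Lemma \ref{faces}(2), every face of $C$ that meets the axis contains a fiber. Hence any other cell that shares a point of the axis with $C$ also has a face coaxial with $B$.

By local finiteness, the part of the axis covered by cells with a coaxial face is both open and closed. It is nonempty, so it is the whole axis, and every cell meeting the axis is of this kind. The tiling is face to face by Lemma \ref{faces}(2).
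\end{proof}

We call the polytopes $(S, q)$ the \emph{tiles} of the axis. At a vertex $z$ of a tile, $c_j(z)$ is the exponent $\epsilon_j$ of the coaxial face centered at $z$. Thus the layerings of two tiles agree on their common face.

\begin{prop}\label{flat}
Fix $s \geq 1$ with $d - 2s \geq 2$, and fix $m \geq 5$. If a honeycomb in $\Hy^d$ contains an $s$-block whose orders are all sufficiently large, then it contains an $(s + 1)$-block whose orders are all at least $m$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples in which all the orders $n_j$ tend to infinity. Consider a tile $(S, q)$ of the axis. If $S$ had a $2$-face with at least $m$ sides, then each $c_j$ would be constant on that face, and its preimage in the cell would be an $(s+1)$-block of the excluded kind. By Theorem \ref{structure}(1), the data $(S, c_1, \dots, c_s)$ therefore come from one finite list, for all tiles and all terms of the sequence.

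Let $Y$ be the piecewise Euclidean space obtained from the tiling of the axis by giving every tile the metric $q_\infty$ of \eqref{limit form}. These metrics agree on common faces, because
\[
q_\infty = q + \sum_{j = 1}^s \big( a_{n_j}^2 - \tfrac14 \big) \, dc_j^2
\]
and $q$ is the restriction of the Lorentz form. The shapes in $Y$ come from a finite list that does not depend on the term of the sequence.

For each member of the list we have $q \to q_\infty$. The circumsphere of a tile is that of any simplex of full dimension spanned by its vertices, so the circumradii of the tiles are bounded. Moreover $K \to \infty$ by \eqref{radius}. By Lemma \ref{projection}(1), the natural homeomorphism from $Y$ to the hyperboloid of radius $K$ in $W$ changes lengths of tangent vectors by a factor $1 + o(1)$, uniformly over all tiles.

It follows that the sum of the dihedral angles of $Y$ around any face of codimension two is $2\pi + o(1)$, uniformly. These angles belong to a fixed finite set of positive numbers, so their sums form a closed discrete set. Far enough along the sequence, every such sum is exactly $2\pi$. Then $Y$ is a complete, simply connected, flat manifold, that is, $Y \cong \R^{d'}$. But $Y$ is bi-Lipschitz equivalent to $\Hy^{d'}$, which has exponential volume growth since $d' \geq 2$. This is a contradiction.
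\end{proof}

It remains to deal with blocks of codimension at most one. For these we discard one factor and argue at a single vertex of the axis of the remaining block.

\begin{prop}\label{top}
Let $d \geq 4$ and $r = \lfloor d / 2 \rfloor$. There is a bound, depending only on $d$, for the smallest order of an $r$-block in a honeycomb of $\Hy^d$.
\end{prop}

\begin{proof}
Suppose that there is a sequence of $r$-blocks with orders $n_1 \geq \cdots \geq n_r = m$ and $m \to \infty$. Apply Lemma \ref{axis} to a face given by the first $s = r - 1 \geq 1$ factors. Its axis has dimension $d' \in \{2, 3\}$, and \eqref{radius} gives $K \geq R_m \geq m / 2\pi$. The last factor appears as a regular $m$-gon in the tiling of the axis. Let $z$ be one of its vertices.

Choose a tile $(S, q)$ at $z$ in each term of the sequence, and let $\omega$ be the solid angle at $z$ of its projection to the hyperboloid. Recall that all but finitely many regular-faced polyhedra are prisms or antiprisms \cite{Zalgaller}. After passing to a subsequence, we are in one of two cases.

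\medskip
\noindent \emph{Case 1: $S$ and the $c_j$ are fixed.} Then $q = q_\infty + O(m^{-2})$ and the circumradius is bounded, so $\lambda = 1 + O(m^{-2})$ in Lemma \ref{projection}. If $\omega_\infty > 0$ is the solid angle of $(S, q_\infty)$ at the vertex corresponding to $z$, which we also take to be fixed, then
\begin{equation}\label{case one}
\omega = \omega_\infty + O(m^{-2}).
\end{equation}

\noindent \emph{Case 2: $S$ is an $m'$-gon, or an $m'$-gonal prism or antiprism, and $m' \to \infty$.} Set $\omega_\infty = 2^{1 - d'}$. We claim that
\begin{equation}\label{case two}
\omega \leq \omega_\infty \Big( 1 - \frac{1}{m'} \Big) \qquad \text{and} \qquad \omega \to \omega_\infty.
\end{equation}

Each $c_j$ is constant on the $m'$-gons. Hence $(S, q) = S$ if $d' = 2$, while if $d' = 3$ the tile is $S$ compressed along its axis of symmetry. In the latter case its squared height is $1$ minus a sum of terms $a_n^2$ with $n$ large. Each term exceeds $1/4$, so there are at most three, and the height is bounded away from zero. In both cases the tile contains its circumcenter, its circumradius $R$ tends to infinity, and its \emph{side facets}, meaning those that are not $m'$-gons, have bounded circumradius.

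The tangent cone of the tile at $z$ lies in a planar wedge of angle $\pi - \pi / m'$ if $d' = 2$, and in the product of such a wedge with a half-line if $d' = 3$. The inequality in \eqref{case two} now follows from Lemma \ref{projection}(3).

To find the limit, consider a facet through $z$ with circumradius $R'$, at distance $b$ from the circumcenter of the tile, so that $R^2 = R'^2 + b^2$. Its inward normal makes an angle with $\nu$ whose tangent is $R' / b$. After the stretch in Lemma \ref{projection}(2), this angle $\phi$ satisfies
\[
\tan \phi = \frac{\lambda R'}{b} = R' \cdot \frac{R}{b} \cdot \big( R^{-2} + K^{-2} \big)^{1/2}.
\]
For a side facet, $R'$ is bounded and $R / b \to 1$, so $\phi \to 0$. For the $m'$-gon through $z$ when $d' = 3$, we have $R' \to \infty$ and $b \leq 1/2$, so $\phi \to \pi / 2$. The stretched cone therefore converges, up to rotation, to a half-plane if $d' = 2$ and to a right dihedral wedge if $d' = 3$. This proves \eqref{case two}.

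\medskip
In both cases $\omega$ has a positive limit, so the number of tiles at $z$ is bounded. Pass to a subsequence in which this number is constant and each of the tiles falls under one of the two cases. The solid angles at $z$ sum to $1$, and hence so do their limits. At least one tile contains the $m$-gon, and it falls under Case 2 with $m' = m$. Adding \eqref{case one} and \eqref{case two} over all the tiles gives
\[
1 \leq 1 - \frac{2^{1 - d'}}{m} + O(m^{-2}),
\]
which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded polygons}]
If the theorem fails, then honeycombs in $\Hy^d$ contain $1$-blocks of arbitrarily large order. By repeated use of Proposition \ref{flat}, they contain $\lfloor d/2 \rfloor$-blocks whose smallest order is arbitrarily large. This contradicts Proposition \ref{top}.
\end{proof}


\section{Finiteness results}\label{finiteness}

We now pass from polygons to edge lengths. Theorem \ref{intro stars} follows from Theorem \ref{bounded polygons} and the next result, which also holds in dimension three.

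\begin{thm}\label{edge lengths}
Fix $d \geq 3$ and $m$. Among the equilateral inscribed honeycombs of $\Hy^d$ whose $2$-faces have at most $m$ sides, there occur only finitely many edge lengths, compact cells, and vertex stars.
\end{thm}

\begin{proof}
Let $v$ be a vertex. Its neighbors $w$ lie in the spacelike hyperplane $\ip{w}{v} = -K_0^2 - 1/2$, on a sphere of radius $t = \cosh(\ell / 2)$ centered on the ray through $v$. We identify this hyperplane with the tangent space at $v$. For a cell $C$ at $v$, the neighbors of $v$ in $C$ span an inscribed Euclidean $(d-1)$-polytope $\Phi$, the \emph{vertex figure}, and the tangent cone of $C$ is the cone over $\Phi$.

The shape of $\Phi$ is determined by the Gram matrix of the edge vectors of $\widehat C$ at $v$. By Theorem \ref{structure}(1) and Lemma \ref{noncompact}, it comes from a finite list. If $C$ is compact, then $\Phi$ has circumradius $R < 1$. If $C$ is noncompact, then $R = 1$ and the circumcenter is interior to $\Phi$, as it corresponds to the common vertex of a Euclidean star.

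For each $\Phi$ on the list and every $t > 1$, inscribe $\Phi$ in the sphere of radius $t$ in $\R^d$, and let $\Phi(t)$ be its radial projection to the unit sphere. Write the facet inequalities of $\Phi$, relative to its circumcenter, as $\ip{u_i}{x} \leq b_i$ with $|u_i| = 1$. With $h^2 = t^2 - R^2$, the dihedral angles of $\Phi(t)$ are given by
\[
\cos \theta_{ij}(t) = - \frac{h^2 \ip{u_i}{u_j} + b_i b_j}{\sqrt{(h^2 + b_i^2)(h^2 + b_j^2)}}.
\]
As $t \to \infty$ they converge to the dihedral angles of $\Phi$. As $t \to 1$ they converge to the angles of a nondegenerate cone if $R < 1$, and to $\pi$ if $R = 1$. They are therefore bounded below, and only a bounded number of cells can surround a face of codimension two.

Each such face through $v$ thus imposes one of finitely many equations
\begin{equation}\label{ridge}
\theta_1(t) + \cdots + \theta_k(t) = 2\pi.
\end{equation}
The function $\prod_j e^{i \theta_j(t)}$ is real analytic and semialgebraic on $(1, \infty)$. Hence \eqref{ridge} either has finitely many solutions or holds for all $t > 1$.

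Suppose that all the equations at $v$ hold for all $t > 1$. For each $t$, glue the polytopes $\Phi(t)$ in the pattern of the star of $v$. The result is a spherical manifold homeomorphic to the $(d-1)$-sphere, so it is the unit sphere. This is impossible, since its volume tends to zero as $t \to \infty$.

So $t$ solves one of finitely many equations with finitely many solutions, and there are finitely many edge lengths. A compact cell is determined by its chordal model and $\ell$. Finally, a vertex star corresponds to a face-to-face tiling of the unit sphere by polytopes $\Phi(t)$ from a finite list, and there are finitely many such tilings.
\end{proof}

To deduce Corollary \ref{intro orbits}, we encode a honeycomb by its flags, as in the theory of Delaney--Dress symbols \cite{Dress}.

\begin{proof}[Proof of Corollary \ref{intro orbits}]
A flag $\mathcal F = (F_0 \subset \cdots \subset F_d)$ determines an orthonormal frame at $F_0$, whose $i^{th}$ vector is tangent to $F_i$ and is the inward normal to $F_{i-1}$. Identify this frame with an isometry $g(\mathcal F)$ of $\Hy^d$. Let $\sigma_i \mathcal F$ be the flag that differs from $\mathcal F$ only in dimension $i$, and label the pair $(\mathcal F, i)$ by $g(\mathcal F)^{-1} g(\sigma_i \mathcal F)$.

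For $i \geq 1$ the label can be read from the star of $F_0$. For $i = 0$ the two frames differ by reflection in the perpendicular bisector of $F_1$, so the label depends only on $\ell$. By Theorem \ref{intro stars}, the labels come from a finite set and the number of flags at a vertex is bounded.

Symmetries preserve labels. The quotient of the flag graph by the symmetry group is thus a labeled graph of size bounded in terms of $d$ and $k$, and there are finitely many of these. The flag graph is connected, so the quotient and the frame of one flag determine all the frames. They also determine the cells, since the cell of $\mathcal F$ is the closed convex hull of the vertices of the flags reached from $\mathcal F$ by $\sigma_0, \dots, \sigma_{d - 1}$.
\end{proof}

With Theorem \ref{intro euclidean} in place of Theorem \ref{intro stars}, the same proof shows that $\R^d$ has finitely many face-to-face tilings by regular-faced polytopes with at most $k$ orbits of vertices.

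\begin{proof}[Proof of Corollary \ref{intro coxeter}]
Let $o$ be the center of a ball tangent to all facets of a compact Coxeter polytope $D$. The images of $D$ under its reflection group are the Voronoi cells of the orbit of $o$. The dual Delaunay tiling is inscribed and vertex-transitive. Its edges at $o$ join $o$ to its mirror images in the facets of $D$, so it is equilateral. This tiling determines $D$, and Corollary \ref{intro orbits} applies.
\end{proof}

The same construction shows why dimension three must be excluded. The tetrahedral rotation group acts on the dodecahedron transitively on faces, and it preserves a set of six disjoint edges. For $p \geq 2$, Andreev's theorem \cite{Andreev} gives a unique compact hyperbolic dodecahedron with angle $\pi / p$ at these edges and right angles elsewhere. By uniqueness the tetrahedral group acts on it isometrically, and its fixed point is equidistant from the faces. The Delaunay tiling is a uniform honeycomb with eight cubes and twelve $2p$-gonal prisms at each vertex. These honeycombs belong to Krieger's family.

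\begin{rem}
Theorem \ref{intro stars} is false without the assumption that the cells are inscribed. The cubes of the regular honeycomb $\{4, 3, 3, 5\}$ in $\Hy^4$ have dihedral angle $2\pi / 5$. A straight row of any number of them can therefore be merged into a single convex cell, all of whose $2$-faces are regular quadrilaterals.
\end{rem}

Our proofs use compactness and do not give explicit bounds, so they do not produce the list of uniform honeycombs, even in $\Hy^4$. They also leave open whether the list is empty for large $d$, as it is for regular honeycombs.


\appendix

\section{Proof of Theorem \ref{structure}}\label{appendix}

Like the argument in \cite{Self}, this proof comes down to the inequalities for the face angles of a three-dimensional cone used in \cite{Grunbaum--Johnson}. We quote two classical results. First, apart from prisms and antiprisms there are finitely many regular-faced polyhedra, and their faces have at most ten sides \cite{Zalgaller}. This proves the theorem for $d \leq 3$. The second is Cauchy's rigidity theorem \cite[$\S$3.6]{Alexandrov}: a combinatorial equivalence between convex polytopes of dimension at least three, in Euclidean space or an open hemisphere, is induced by an isometry if it is induced by an isometry on each facet.

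Let $d \geq 4$, and assume Theorem \ref{structure}, hence also Corollary \ref{standard}, in lower dimensions. We repeatedly use the fact that the part of the boundary of a convex cone inside the unit ball has area at most that of the unit sphere.

\begin{lem}\label{cones}
Fix $m$. Up to isometry, there are finitely many tangent cones of regular-faced $d$-polytopes at vertices $v$ such that all $2$-faces of all facets through $v$ have at most $m$ sides. Moreover, Theorem \ref{structure}(1) holds in dimension $d$.
\end{lem}

\begin{proof}
The facets through $v$ come from a finite list, so their number is bounded by the area estimate. Cauchy's theorem, applied to the spherical link of $v$, gives the first claim. The solid angles of the normal cones at the vertices of a polytope sum to $1$. Hence the polytopes in Theorem \ref{structure}(1) have a bounded number of vertices, and a second application of Cauchy's theorem finishes the proof.
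\end{proof}

If $p$ is a vertex of a regular $m$-gon $M$, let $\rho_M$ be the unit vector pointing from the center of $M$ toward $p$. The two edge vectors of $M$ at $p$ have sum $-2 \sin(\pi / m) \rho_M$. The \emph{width} of a nonconstant layering $c$ is $1 / |\nabla c|$.

\begin{lem}\label{uniform facts}
Let $F$ range over the regular-faced polytopes of dimension less than $d$, and let $p$ be a vertex of $F$.
\begin{enumerate}
\item The number of edges of $F$ at $p$ is bounded.
\item There is a $\delta > 0$ such that the points of $F$ within distance $1$ of $p$ include a ball of radius $\delta$ and dimension $\dim F$.
\item The set of inner products of edge vectors at $p$ contains no infinite strictly increasing sequence.
\item The set of widths of layerings contains no infinite strictly decreasing sequence.
\item Let $M$ be a $2$-face of $F$ with $m \geq n(d-1)$ sides. Then $p$ lies on an $m$-gonal face of $F$ parallel to $M$. If $p \in M$, then $\ip{\rho_M}{y - p} \leq 0$ for all $y \in F$.
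\end{enumerate}
\end{lem}

\begin{proof}
Part (5) is immediate from $F = T(S; c; m)$. It suffices to check the other parts along a standard sequence. There $q$ increases to $q_\infty$, so (2) follows from Lemma \ref{faces}(1) and (4) from Lemma \ref{faces}(3).

For (1) and (3), we find the edges of $T(S; c; n)$. Let $u \in \R^2$ attain its maximum $h_\epsilon$ over $N_n^\epsilon$ on the face $G^\epsilon$, and let $\psi$ be affine on $S$. The maximum of $\ip{u}{x} + \psi(z)$ on the fiber over $z$ is $\psi(z) + h_0 + (h_1 - h_0) c(z)$, which is affine in $z$. So each face is the convex hull of the sets $G^{c(z)} \times \{z\}$, for $z$ a vertex of some face of $S$.

Consider a vertex $(x, z)$, say with $c(z) = 0$. Let $e_\pm$ and $s_\pm$ be the edge vectors at $x$ of the $n$-gon and the $2n$-gon. By the above, each edge vector at $(x, z)$ is either $(e_\pm, 0)$, or $(0, f)$ with $dc(f) = 0$, or $(s_\pm, f)$ with $dc(f) = 1$, where $f$ is an edge vector of $S$ at $z$. We have $|s_\pm|^2 = a_n^2$ and $\ip{s_+}{s_-} = a_n^2 - \frac12$. Thus edges over $f$ and $f'$ have inner product $\ip{f}{f'}$ or $\ip{f}{f'} - \frac12$, computed in the original metric of $S$. The inner products involving $e_\pm$ are among
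\[
1, \quad 0, \quad \tfrac12, \quad \tfrac12 - \cos(\pi / n), \quad -\cos(2\pi / n),
\]
and none of these increases with $n$. Applying this $r$ times gives (1) and (3).
\end{proof}

Now let $P$ be a regular-faced $d$-polytope with a $2$-face $N$ having $n \geq 11$ sides. Choose coordinates $(x, z) \in \R^2 \times \R^{d - 2}$ with $N = N_n^0 \times \{0\}$, and let $Q$ be the projection of $P$ to $\R^{d-2}$. Then $N$ is the preimage of a vertex of $Q$. The preimage of an edge of $Q$ at this vertex is a $3$-face containing $N$, hence a prism or antiprism. Since the graph of $Q$ is connected, the preimage of every vertex $z$ of $Q$ is $N_n^{c(z)} \times \{z\}$ for some $c(z) \in \{0, 1\}$. We call these $2$-faces the \emph{ring} of $N$. They are all the $2$-faces parallel to $N$.

In particular $P \supseteq \Delta_n \times Q$. If a face contains no member of the ring and has outer normal $(u, w)$, then $u \neq 0$, and its points satisfy
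\begin{equation}\label{outside}
\ip{u}{x} \geq I_n |u|, \qquad \text{so} \qquad |x| \geq I_n.
\end{equation}
This applies to every vertex of $P$. Since $R_n^2 - I_n^2 = 1/4$, every edge vector $f$ of $P$ at a vertex of $N$ therefore satisfies
\begin{equation}\label{edge bound}
\ip{\rho_N}{f} \geq -\frac{5}{8 R_n}.
\end{equation}

\begin{lem}\label{support}
There is an $n' \geq n(d-1)$, depending only on $d$, such that if $n \geq n'$, then $\rho_N$ lies in the normal cone of $P$ at each vertex $p$ of $N$.
\end{lem}

\begin{proof}
Otherwise there is a sequence with $n \to \infty$ and an edge vector $g$ at $p$ with $\ip{\rho_N}{g} > 0$. Let $\Gamma$ be the tangent cone at $p$. By Lemma \ref{uniform facts}(1),(2) and the area estimate, $\Gamma$ has a bounded number of faces. Passing to a subsequence, we can assume the following.
\begin{itemize}
\item The face lattice of $\Gamma$ is fixed, and each edge vector $f$ at $p$ has a limit $f^\infty$.
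\item If $f$ and $f'$ lie in a common facet, then $\ip{f}{f'} \geq \ip{f^\infty}{f'^\infty}$. This uses Lemma \ref{uniform facts}(3).
\item For each $2$-face $M$ through $p$, the vector $\rho_M$ has a limit $\rho_M^\infty$, and the number of sides is either constant or tends to infinity. In the second case we call $M$ \emph{long}.
\end{itemize}
Call a proper face through $p$ \emph{short} if it contains no long $2$-face. By Lemma \ref{uniform facts}(5), all $2$-faces of a short face have a bounded number of sides. So we can also assume that the Gram matrix of the edge vectors at $p$ of each short face is constant.

Let $e_\pm$ be the edge vectors of $N$ at $p$, with limits $\pm \tau$. The span of $e_-$, $e_+$ and $g$ is three-dimensional, and it meets the link of $p$ in a convex spherical polygon. This polygon has perimeter less than $2\pi$, and one of its sides is the arc from $e_-$ to $e_+$ of length $\pi - 2\pi / n$. The other sides form a path $e_- = x_0, x_1, \dots, x_k = e_+$ of length less than $\pi + 2\pi / n$, which has $g$ as a vertex. Each side lies in a facet of $\Gamma$, and $k$ is bounded. We can assume that all of this combinatorial data is fixed and that $x_i \to x_i^\infty$. The limit path joins $-\tau$ to $\tau$ and has length at most $\pi$, so it is a semicircle.

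We claim the following. Suppose that $x_\alpha$ and $x_\beta$ are edge vectors, and that $\ip{\rho_M^\infty}{x_i^\infty} \geq 0$ for all long $M$ and all $\alpha \leq i \leq \beta$. Then, along a subsequence,
\begin{equation}\label{comparison}
\angle(x_\alpha, x_\beta) \leq \sum_{i = \alpha + 1}^{\beta} \angle(x_{i - 1}^\infty, x_i^\infty).
\end{equation}

To see this, let $G_i$ be the smallest face of $\Gamma$ containing $x_i$. If $G_i$ contains a long $M$, then it contains $-\rho_M$ but not $\rho_M$, so moving from $x_i$ in the direction $\rho_M$ leads to a smaller face. Repeating this, we write
\[
x_i = b_i - \sum_M \mu_M \rho_M,
\]
where $\mu_M \geq 0$, the sum is over long $2$-faces in $G_i$, and $b_i$ lies in a short face $H_i \subseteq G_i$, which we can take to be fixed. Since $x_i + \mu_M \rho_M \in G_i$, Lemma \ref{uniform facts}(5) gives $\ip{\rho_M}{x_i} \leq -\mu_M$. By hypothesis $\mu_M \to 0$, and so $b_i \to x_i^\infty$.

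The cone $H_i$ is pointed and has constant Gram matrix. Hence $x_i^\infty = \sum \gamma_f f^\infty$ with $\gamma_f \geq 0$, where $f$ runs over the edge vectors of $H_i$, and $y_i = \sum \gamma_f f$ is a unit vector. Note that $y_\alpha = x_\alpha$ and $y_\beta = x_\beta$. As $H_{i - 1}$ and $H_i$ lie in a common facet, $\ip{y_{i-1}}{y_i} \geq \ip{x_{i-1}^\infty}{x_i^\infty}$. The triangle inequality now gives \eqref{comparison}.

Applying \eqref{edge bound} to each long $M$, we find $\ip{\rho_M^\infty}{\tau} = 0$ and $\ip{\rho_M^\infty}{g^\infty} \geq 0$. If $g^\infty = \tau$, then the limit path is constant from $g^\infty$ onward, and \eqref{comparison} gives $g = e_+$, which is false. Similarly $g^\infty \neq -\tau$. So every $x_i^\infty$ lies in $\R \tau + \R_{\geq 0} \, g^\infty$, and \eqref{comparison} applies on both sides of $g$. We obtain
\[
\angle(e_-, g) + \angle(g, e_+) \leq \pi.
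\]
Thus $\ip{e_- + e_+}{g} \geq 0$, that is, $\ip{\rho_N}{g} \leq 0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(2)]
We first show that, for large $n$, every vertex of $P$ lies on the ring of $N$. By Lemma \ref{support}, the projection of $P$ to $\R^2$ lies in the $n$-gon bounded by the tangents to the circumcircle of $N$ at its vertices. So every point of $P$ satisfies
\begin{equation}\label{inside}
|x|^2 \leq R_n^2 / \cos^2(\pi / n) \leq I_n^2 + 1.
\end{equation}

Suppose that a vertex $v = (x_v, z_v)$ is not on the ring, and set $\rho = (x_v / |x_v|, 0)$. By Lemma \ref{uniform facts}(5), no facet $F$ through $v$ contains a member of the ring. If $v + f \in F$ and $|f| \leq 1$, then \eqref{outside} and \eqref{inside} give $|\ip{\rho}{f}| \leq 1 / I_n$. By Lemma \ref{uniform facts}(2), the component of $\rho$ parallel to $F$ has length at most $1 / (\delta I_n)$. By \eqref{outside}, the outer normal of $F$ has positive inner product with $\rho$. Therefore the whole normal cone at $v$ lies within an angle $O(1 / n)$ of $\rho$.

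If $v$ were on a $2$-face $M$ with at least $n'$ sides, then by Lemma \ref{support} this normal cone would contain $\rho_M$. It also contains the normal of a facet through $M$, which is orthogonal to $\rho_M$. For large $n$ this is impossible. By Lemma \ref{uniform facts}(5), all $2$-faces of all facets through $v$ then have fewer than $n'$ sides. Lemma \ref{cones} leaves finitely many shapes for the normal cone, which is again impossible for large $n$.

So $P$ is the convex hull of the ring. Choose adjacent vertices $x^0 \in N_n^0$ and $x^1 \in N_n^1$ of the $2n$-gon. The face of $P$ with outer normal $(x^0 + x^1, 0)$ is
\[
S = \conv \big\{ (x^{c(z)}, z) : z \text{ a vertex of } Q \big\}.
\]
It is regular-faced, and the equation $x = x^0 + c \cdot (x^1 - x^0)$ extends $c$ to a layering of $S$. Since $S$ projects onto $Q$, its dimension is $d - 2$ or $d - 1$. In the second case $c$ has width exactly $a_n$, which by Lemma \ref{uniform facts}(4) can happen for only finitely many $n$. In the first case, projection identifies $Q$ with $(S, q)$ for $q$ as in \eqref{form}, and $P = T(S; c; n)$.
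\end{proof}


\end{document}
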